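\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\PP}{\mathbf{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Towards the third range of the geometric\\ Eisenbud--Green--Harris conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Gamma\subset\PP^n$ be a set of points in uniform position that
  lies in a finite intersection of quadrics and imposes $h(2)$
  conditions on quadrics. Eisenbud, Green and Harris conjectured a sharp
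  bound on $|\Gamma|$, piecewise linear in $h(2)$. We prove this bound
  on the whole of its third linear piece, $3n-2\leq h(2)\leq 4n-5$, in
  every characteristic, under one additional hypothesis: the
  multiplication maps attached to a single set of $n-2$ points of
  $\Gamma$ have maximal rank. Under the corresponding hypothesis we also
  obtain the sharp bound on the regularity of $\Gamma$ in all higher
  ranges. The hypothesis holds for examples that attain the conjectured
  bound. We do not know how to remove it.
\end{abstract}

\section{Introduction}

This paper concerns finite sets $\Gamma$ of $d$ points of projective
space $\PP^n$ that lie on many quadrics. Write $h(i)$ for the number of
conditions that $\Gamma$ imposes on forms of degree $i$. If linear forms
are viewed as a space $V$ of functions on $\Gamma$, then $h(2)$ is the
dimension of the span $V^2$ of the products of two elements of $V$. We
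are thus dealing with spaces that have a small square. The guiding
principle is that if the points are many and evenly spread, and $h(2)$
is small, then the quadrics through $\Gamma$ must contain a curve.

The subject begins with Castelnuovo. For points in linearly general
position he proved that $h(2)\geq\min(d,2n+1)$, and that $\Gamma$ lies
on a rational normal curve when $h(2)=2n+1$ and $d\geq 2n+3$. Fano, and
later Eisenbud and Harris \cite{EH}, treated $h(2)=2n+2$ for points in
uniform position. Eisenbud, Green and Harris \cite{EGH} then proposed an
exact form of the principle: a formula, in terms of $h(2)$, for the
largest number of points in uniform position that can lie in a finite
intersection of quadrics. The formula is piecewise linear, and its slope
doubles from each range to the next. It begins with
\[
\begin{array}{lll}
 d\leq h(2) & \text{for} & n+1\leq h(2)\leq 2n,\\
 d\leq 2(h(2)-n) & \text{for} & 2n\leq h(2)\leq 3n-2,\\
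 d\leq 4(h(2)-2n+1) & \text{for} & 3n-2\leq h(2)\leq 4n-5 .
\end{array}
\]

The first line is Castelnuovo's inequality. Later work has concentrated
on the beginning of the second. Petrakiev \cite{Petrakiev} dealt with
$h(2)=2n+3$ and $h(2)=2n+4$ for points in symmetric position, which is a
strong form of uniform position. In the language of codes, the case
$h(2)=2n+1$ was studied by Mirandola and Z\'emor \cite{MZ}, and the case
$h(2)=2n+2$ very recently by Couvreur, Tan{\i}sal{\i} and Z\'emor
\cite{CTZ} and by Li and Yuan \cite{LY}.

The paper \cite{EGH} also contains a better known algebraic conjecture,
for which a proof in characteristic zero is given in \cite{OpenAI}. That
conjecture makes no use of uniform position, and for this reason it
cannot give the bounds above. Indeed, take a complete intersection of
quadrics in a linear subspace of dimension about $\sqrt n$, and add
general points until the set spans $\PP^n$. The result has $h(2)<4n$ and
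about $2^{\sqrt n}$ points. We know of no earlier result that gives the
third line for general $n$.

We prove the third line here, for all $n\geq3$ and all $h(2)$ in its
range, under an additional hypothesis. The hypothesis is that for one
set $I$ of $n-2$ points of $\Gamma$, multiplication by the three linear
forms vanishing on $I$ has maximal rank, in the sense of
Definition~\ref{def:mr}. Our result is therefore conditional, and it
does not settle the conjecture. It shows that a counterexample in the
third range would have to fail the maximal rank condition for every one
of its subsets of $n-2$ points.

The method develops a device of Fano and of Eisenbud and Harris
\cite{EH}, which is recalled in \cite{Petrakiev}. They take the quadrics
through $\Gamma$ that contain the span of $n-1$ of its points, and use
$2\times2$ minors of their coefficients to place $\Gamma$ on a scroll.
We use larger determinants to produce forms that vanish on almost all of
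$\Gamma$, and we combine this with a sharp upper bound on $h(3)$.

Section~\ref{sec:examples} describes the extremal examples and states
the conjecture. Section~\ref{sec:uniform} collects the consequences of
uniform position that we need. Section~\ref{sec:statement} defines the
maximal rank condition and states the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:det} constructs the
determinants and derives Theorem~\ref{thm:top}, which is not restricted
to the third range. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:sharp} checks the hypothesis
on extremal examples, and Section~\ref{sec:higher} gives two
consequences for the higher ranges.

\section{Motivating examples}\label{sec:examples}

Let $K$ be an algebraically closed field and let $\Gamma$ be a set of
$d$ points spanning $\PP^n$. Choosing homogeneous coordinates for each
point identifies the linear forms with a subspace $V$ of dimension $n+1$
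of the algebra $K^\Gamma$. For subspaces $E,F\subseteq K^\Gamma$ we
write $EF$ for the span of the products $ef$, so that $h(i)=\dim V^i$.
We say that $\Gamma$ is in \emph{uniform position} if, for every
$i\geq1$, any $h(i)$ points of $\Gamma$ impose independent conditions
on~$V^i$.

Suppose for a moment that $K$ has characteristic zero. Let
$1\leq j\leq n-2$, put $D=n-j$, and let $0\leq\delta\leq D-1$. Take a
smooth linearly normal curve $X_0\subset\PP^{D+1}$ of genus $\delta$ and
degree $D+1+\delta$. This degree is at least $2\delta+2$, so by the
classical theorem of Castelnuovo and Mumford the curve is arithmetically
Cohen--Macaulay. Its Hilbert series is $(1+Dz+\delta z^2)/(1-z)^2$. Let
$X\subset\PP^n$ be the cone of dimension $j$ over $X_0$, and put
\begin{equation}\label{eq:example}
  \Gamma=X\cap Q_1\cap\cdots\cap Q_j
\end{equation}
for general quadrics $Q_1,\dots,Q_j$. Then $\Gamma$ is a general quadric
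section of an integral curve. The monodromy group of such sections is
the full symmetric group, so $\Gamma$ is in uniform position \cite{EH}.
The $Q_i$ form a regular sequence on the coordinate ring of $X$, whence
\begin{equation}\label{eq:series}
  \sum_{i\geq0}h(i)z^i=\frac{(1+Dz+\delta z^2)(1+z)^j}{1-z}.
\end{equation}
In particular $d=2^j(n-j+1+\delta)$, and $h(2)$ has the value in the
next definition.

\begin{defn}
  Let $0\leq j\leq n-1$ and $0\leq\delta\leq n-j-1$. The set $\Gamma$
  has \emph{type} $(j,\delta)$ if
  \begin{equation}\label{eq:type}
    h(2)=(j+1)n+1-\binom{j+1}{2}+\delta .
  \end{equation}
\end{defn}

The types $(j,n-j-1)$ and $(j+1,0)$ describe the same value of $h(2)$.
The three ranges of the introduction are $j=0,1,2$. In these parameters
the conjecture of \cite{EGH} reads as follows.

\begin{conjecture}\label{conj}
  Let $\Gamma$ be in uniform position and of type $(j,\delta)$. If the
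  quadrics containing $\Gamma$ have a finite intersection, then
  $d\leq 2^j(n-j+1+\delta)$.
\end{conjecture}

\begin{rema}
  The same formula occurs in additive combinatorics. With $n=k-2$,
  $j=c-2$ and $\delta=b$, it becomes $2^{c-2}(k-c+b+1)$. This is
  Freiman's conjectured maximum for the diameter of a one-dimensional
  set $A$ of $k$ integers in normal form with
  $|A+A|=ck-\binom{c+1}{2}+b+2$, see \cite{FS}.
\end{rema}

From now on $K$ has arbitrary characteristic, except in
Section~\ref{sec:sharp}, and $\Gamma$ is in uniform position.

\section{Uniform position}\label{sec:uniform}

The two lemmas of this section are classical, and we include their short
proofs. The \emph{weight} of $f\in K^\Gamma$ is the number of points at
which $f$ is non-zero.

\begin{lemma}\label{lem:uniform}
  Let $i\geq1$.
  \begin{enumerate}
  \item[(a)] If $V^i$ has a non-zero element of weight at most $w$, then
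    $d\leq h(i)+w-1$.
  \item[(b)] We have $h(i+1)\geq\min(d,h(i)+n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A non-zero element of $V^i$ has at most $h(i)-1$ zeros, which gives
  (a). For (b), take $\min(d,h(i)+n)$ points and let $p$ be one of them.
  Split the others into two groups of at most $h(i)-1$ and $n$ points.
  There are $f\in V^i$ and $l\in V$ that are non-zero at $p$ and vanish
  on the first and the second group respectively. Then $fl\in V^{i+1}$
  separates $p$ from the other chosen points.
\end{proof}

The next lemma is a special case of the description of equality in (b),
see \cite[Theorem~23]{MZ}.

\begin{lemma}\label{lem:vosper}
  If $h(3)=h(2)+n$ and $d=h(3)+2$, then $h(2)\leq2n+1$.
\end{lemma}

\begin{proof}
  Let $P$ be the orthogonal of $V^3$ for the pairing
  $\sum_{p\in\Gamma}f(p)g(p)$. It has dimension $2$. Any $d-2$ points
  impose independent conditions on $V^3$, so a non-zero element of $P$
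  has at most one zero. Hence $P$ has a basis $a,b$ such that $a$ has no
  zero, and $x=b/a$ takes $d$ distinct values.

  The space $PV$ is orthogonal to $V^2$, so
  $\dim(V+xV)\leq d-h(2)=n+2$. For $l\in V$, the requirement $xl\in V$
  is therefore at most one linear condition. Imposing it $n$ times in
  succession gives a non-zero $v$ with $v,xv,\dots,x^nv\in V$. These
  elements are independent, since $v$ has weight at least $d-n>n$. They
  form a basis of $V$, so $V^2$ is spanned by the $x^iv^2$ with
  $0\leq i\leq2n$.
\end{proof}

\section{Products of subspaces and the maximal rank condition}
\label{sec:statement}

\subsection{Sets of maximal rank}

For $E\subseteq K^\Gamma$ and $I\subseteq\Gamma$, let $E(-I)$ be the
subspace of elements of $E$ that vanish on $I$. We write $E(-p)$ when
$I=\{p\}$.

Let $\Gamma$ have type $(j,\delta)$ with $j\geq1$, let $I\subset\Gamma$
have $n-j$ points, and put $U=V(-I)$. Then $\dim U=j+1$. For $p\in I$,
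multiplication defines a map
\begin{equation}\label{eq:mu}
  \mu_p:\ (U\otimes V(-p))/\Lambda^2U\longrightarrow V^2(-I),
\end{equation}
where $\Lambda^2U$ stands for the span of the tensors
$t\otimes t'-t'\otimes t$ with $t,t'\in U$. The source has dimension
$(j+1)n-\binom{j+1}{2}$ and the target has dimension $h(2)-(n-j)$. By
\eqref{eq:type}, the first number exceeds the second by
$n-j-1-\delta\geq0$. So $\mu_p$ has maximal rank if and only if it is
surjective.

\begin{defn}\label{def:mr}
  The set $I$ is of \emph{maximal rank} if $\mu_p$ has maximal rank for
  every $p\in I$, that is, if
  \[
    U\cdot V(-p)=V^2(-I)\qquad\text{for every }p\in I .
  \]
\end{defn}

\subsection{Relations}

A \emph{relation} is an element of the kernel $Z$ of the multiplication
map $U\otimes V\to UV$. Modulo $\Lambda^2U$, the relations are the
quadrics that contain both $\Gamma$ and the linear span of $I$. For
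$\rho=\sum_a t_a\otimes l_a\in U\otimes V$ and $q\in\Gamma$, put
\[
  \rho(q)=\sum_a l_a(q)\,t_a\in U .
\]
For each $p\in I$ we fix an element $x_p\in V$ that equals $1$ at $p$
and $0$ at the other points of $I$.

\begin{lemma}\label{lem:equiv}
  The set $I$ is of maximal rank if and only if $UV=V^2(-I)$ and, for
  every $p\in I$, the map $Z\to U$, $\rho\mapsto\rho(p)$, is surjective.
\end{lemma}

\begin{proof}
  We have $U\cdot V(-p)\subseteq UV\subseteq V^2(-I)$ and
  $V=Kx_p\oplus V(-p)$. For $t\in U$, the product $tx_p$ lies in
  $U\cdot V(-p)$ if and only if there is a relation in
  $t\otimes x_p+U\otimes V(-p)$. This is the same as a relation $\rho$
  with $\rho(p)=t$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
  Let $K$ be an algebraically closed field, let $n\geq3$, and let
  $\Gamma$ be a set of $d$ points in uniform position spanning $\PP^n$,
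  with
  \[
    h(2)=3n-2+\delta,\qquad 0\leq\delta\leq n-3 .
  \]
  If some set of $n-2$ points of $\Gamma$ is of maximal rank, then
  \[
    d\leq 4(n-1+\delta).
  \]
\end{thm}

This is the bound of Conjecture~\ref{conj} for $j=2$. We show in
Section~\ref{sec:sharp} that it is attained by sets that satisfy the
hypothesis.

\begin{rema}\label{rem:meaning}
  The finiteness assumption of the conjecture does not appear in the
  theorem, because a local form of it is part of
  Definition~\ref{def:mr}. The quotient $V^2(-p)/V(-p)^2$ is the
  cotangent space at $p$ of the intersection of the quadrics through
  $\Gamma$. Moreover $V(-p)^2$ contains $x_q^2$ for $q\in I$, $q\neq p$.
  Hence $\mu_p$ is surjective if and only if both of the following hold.
  First, $p$ is a reduced isolated point of that intersection. Second,
  the elements of $V(-p)^2$ that vanish on $I$ all lie in
  $U\cdot V(-p)$. The second condition involves only the projection of
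  $\Gamma$ from $p$.
\end{rema}

\section{Determinants of relations}\label{sec:det}

In this section $\Gamma$ has type $(j,\delta)$ with $j\geq1$, and $I$ is
a set of $n-j$ points of maximal rank. Fix a basis $t_1,\dots,t_{j+1}$
of $U$. It defines the projection of $\Gamma\setminus I$ from the span
of $I$ to $\PP^j$. Any $j+1$ of the projected points are linearly
independent, since any $n+1$ points of $\Gamma$ are. Let $\kappa$ be the
dimension of the space of quadrics of $\PP^j$ through the projected
points.

\begin{lemma}\label{lem:det}
  Let $\rho_1,\dots,\rho_{j+1}$ be relations. The function
  $q\mapsto\det(\rho_1(q),\dots,\rho_{j+1}(q))$ on $\Gamma$ belongs to
  $V^{j+1}$ and vanishes outside $I$.
\end{lemma}

\begin{proof}
  If $\rho_b=\sum_a t_a\otimes l_{ab}$, the function is $\det(l_{ab})$,
  which lies in $V^{j+1}$. The equation $\sum_a t_a(q)l_{ab}(q)=0$ says
  that $\rho_b(q)\in U(-q)$. For $q\notin I$ the space $U(-q)$ has
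  dimension $j$, so the vectors $\rho_1(q),\dots,\rho_{j+1}(q)$ are
  dependent.
\end{proof}

We now look for a non-zero determinant that vanishes on most of $I$ as
well. The next lemma is a version for determinants of Randriambololona's
Singleton bound for products of codes \cite{Ran}. Its first case is the
argument used in \cite{EH} for $2\times2$ minors.

\begin{lemma}\label{lem:singleton}
  Let $W$ be a vector space of dimension $u\geq2$ and $T$ a non-empty
  finite set. Let $E$ be a space of dimension $e$ of maps $T\to W$ such
  that evaluation $E\to W$ at each point of $T$ is surjective. Then
  there are $\sigma_1,\dots,\sigma_u\in E$ such that the function
  $p\mapsto\det(\sigma_1(p),\dots,\sigma_u(p))$ is non-zero and has
  weight at most
  \[
    \max(u-1,\ |T|-e+u).
  \]
\end{lemma}

\begin{proof}
  Choose non-zero linear forms $\alpha_p$ on $W$, for $p\in T$, so that
  the rank of the map
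  \[
    \alpha:E\longrightarrow K^T,\qquad
    \sigma\longmapsto(\alpha_p(\sigma(p)))_{p\in T}
  \]
  is as large as possible. Let $E_0=\ker\alpha$. Choose $T_0\subseteq T$
  such that the projection $\alpha(E)\to K^{T_0}$ is bijective. For
  $q\in T_0$ choose $\tau_q\in E$ such that $\alpha(\tau_q)$ equals $1$
  at $q$ and $0$ at the other points of $T_0$. The $\tau_q$, together
  with a basis of $E_0$, form a basis $\mathcal B$ of $E$.

  Let $q\in T_0$. Every element of $\mathcal B$ other than $\tau_q$
  takes its value at $q$ in the hyperplane $\ker\alpha_q$. So the
  determinant of $u$ elements of $\mathcal B$ vanishes at $q$ unless
  $\tau_q$ is one of them.

  Suppose first that $E_0=0$, so that $|T_0|=e$. Evaluation at a point
  is surjective, so some $u$ elements of $\mathcal B$ have a non-zero
  determinant. It is non-zero at no more than $u$ points of $T_0$, and
  its weight is at most $|T|-e+u$.

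  Suppose now that $E_0\neq0$. The space $E_0$ is already defined by the
  coordinates of $\alpha$ indexed by $T_0$. If an element of $E_0$ were
  non-zero at some $p\notin T_0$, we could therefore increase the rank
  of $\alpha$ by changing $\alpha_p$. So the elements of $E_0$ vanish
  outside $T_0$. Take $\sigma_1\in\mathcal B\cap E_0$ and a point $p$
  with $\sigma_1(p)\neq0$. The values of $\mathcal B$ at $p$ span $W$,
  so there are $\sigma_2,\dots,\sigma_u\in\mathcal B$ for which the
  determinant is non-zero at $p$. This determinant vanishes outside
  $T_0$, because $\sigma_1$ does. It is non-zero at no more than $u-1$
  points of $T_0$, because $\sigma_1$ is not one of the $\tau_q$.
\end{proof}

\begin{thm}\label{thm:top}
  Let $\Gamma$ be in uniform position and of type $(j,\delta)$ with
  $j\geq1$. Suppose that $\Gamma$ contains a set $I$ of $n-j$ points of
  maximal rank, and let $\kappa$ be as above. Then
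  \[
    d\leq h(j+1)+\min\bigl(n-j-1,\ \max(j-1,\,\delta+\kappa)\bigr)
    \qquad\text{and}\qquad h(j+2)=d .
  \]
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:equiv} we have $\dim UV=h(2)-(n-j)$. With
  \eqref{eq:type} this gives
  \[
    \dim Z=(j+1)(n+1)-h(2)+n-j=n-\delta+\binom{j+1}{2}.
  \]
  Let $E$ be the space of the maps $I\to U$, $p\mapsto\rho(p)$, for
  $\rho\in Z$. A tensor $\rho$ satisfies $\rho(p)=0$ for all $p\in I$ if
  and only if it lies in $U\otimes U$. The space $Z\cap(U\otimes U)$ has
  dimension $\binom{j+1}{2}+\kappa$. Hence $\dim E=n-\delta-\kappa$.

  By Lemma~\ref{lem:equiv} we may apply Lemma~\ref{lem:singleton} to
  $E$, with $u=j+1$ and $|T|=n-j$. Together with Lemma~\ref{lem:det}, it
  gives a non-zero element of $V^{j+1}$ that vanishes outside $I$ and
  has weight at most $\max(j,\delta+\kappa+1)$. Its weight is also at
  most $|I|=n-j$. The first assertion now follows from
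  Lemma~\ref{lem:uniform}(a). In particular $d<h(j+1)+n$, and the second
  assertion follows from Lemma~\ref{lem:uniform}(b).
\end{proof}

For $j=1$ we have $\kappa=0$, and the theorem gives the conjectured
bound $d\leq 2n+2\delta$ at once. For $j=2$ it leaves us with the task
of estimating $h(3)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

For the sets \eqref{eq:example} with $j=2$, formula \eqref{eq:series}
gives $h(3)=4n+3\delta-4$ and $d=h(3)+\delta$. We aim to prove the two
corresponding inequalities for $\Gamma$.

Section~\ref{sec:powers} shows that the cubic forms vanishing on $I$
make up the space $U^2V$. Section~\ref{sec:cubics} bounds the dimension
of this space. The bound could only fail if $V$ contained a second
triple of functions proportional to $(t_1,t_2,t_3)$, and such a triple
forces $d$ to be small for another reason. Theorem~\ref{thm:top} then
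finishes the proof, except in two cases. One is $\delta\leq1$. The other
is that the projection of $\Gamma\setminus I$ lies on a conic, and it is
treated in Section~\ref{sec:conic}. Section~\ref{sec:end} puts the cases
together.

\subsection{The powers of $V$}\label{sec:powers}

The following lemma holds for every $j\geq1$.

\begin{lemma}\label{lem:powers}
  If $I$ is of maximal rank, then for every $i\geq2$
  \[
    V^i=U^{i-1}V+\sum_{p\in I}Kx_p^i .
  \]
  In particular $h(i)\leq\dim U^{i-1}V+n-j$.
\end{lemma}

\begin{proof}
  The case $i=2$ holds because $V^2(-I)=UV$ and the $x_p^2$ restrict to
  a basis of $K^I$. For $p\in I$ the elements of $x_pV(-p)$ vanish on
  $I$, so
  \begin{equation}\label{eq:cross}
    x_pV(-p)\subseteq UV .
  \end{equation}
  By hypothesis $Ux_p\subseteq U\cdot V(-p)$. Multiplying by $x_p$ and
  using \eqref{eq:cross}, we get $Ux_p^2\subseteq U^2V$. Together with
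  the case $i=2$ this gives $UV^2=U^2V$, and then $UV^i=U^iV$ for all
  $i\geq1$ by induction.

  Assume that the statement holds for $i$. We have
  $V\cdot U^{i-1}V\subseteq UV^i=U^iV$ and, by \eqref{eq:cross},
  \[
    Vx_p^i=Kx_p^{i+1}+x_p^{i-1}\cdot x_pV(-p)
    \subseteq Kx_p^{i+1}+UV^i=Kx_p^{i+1}+U^iV .
  \]
  So it holds for $i+1$.
\end{proof}

\subsection{The number of conditions imposed on cubics}\label{sec:cubics}

For the rest of Section~\ref{sec:proof} we take $j=2$ and let $I$ be a
set of $n-2$ points of maximal rank. Thus $U$ has a basis $t_1,t_2,t_3$,
and
\begin{equation}\label{eq:UV}
  \dim UV=h(2)-(n-2)=2n+\delta .
\end{equation}
The elements of $UV$ vanish on $I$, so $\Gamma\setminus I$ has at least
$2n\geq6$ points. No three of their projections to $\PP^2$ are
collinear.

\begin{prop}\label{prop:cubics}
  Either $d\leq 4n-5+\delta$, or $h(3)\leq 4n+3\delta-4$.
\end{prop}

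\begin{proof}
  Consider the linear maps
  \[
    V^{\oplus3}\xrightarrow{\ \varphi\ }(UV)^{\oplus3}
    \xrightarrow{\ \psi\ }U^2V
  \]
  defined by
  \begin{align*}
    \varphi(l_1,l_2,l_3)&=(t_2l_3-t_3l_2,\ t_3l_1-t_1l_3,\ t_1l_2-t_2l_1),\\
    \psi(f_1,f_2,f_3)&=t_1f_1+t_2f_2+t_3f_3 .
  \end{align*}
  The map $\psi$ is surjective and $\psi\varphi=0$. By \eqref{eq:UV},
  \begin{equation}\label{eq:koszul}
    \dim U^2V\leq 3(2n+\delta)-3(n+1)+\dim\ker\varphi .
  \end{equation}
  The kernel of $\varphi$ consists of the triples such that
  $t_al_b=t_bl_a$ for all $a,b$.

  Suppose first that some triple $(l_1,l_2,l_3)\in\ker\varphi$ is
  non-zero at a point $p\in I$. For a relation
  $\rho=\sum_b t_b\otimes m_b$, put $f=\sum_b l_bm_b\in V^2$. For each
  $a$ we have
  \[
    t_af=l_a\sum_b t_bm_b=0 .
  \]
  The $t_a$ have no common zero outside $I$, so $f$ vanishes outside
  $I$. By Lemma~\ref{lem:equiv} the vector $(m_1(p),m_2(p),m_3(p))$ can
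  be prescribed, so we can choose $\rho$ with $f(p)\neq0$.
  Lemma~\ref{lem:uniform}(a) then gives $d\leq h(2)+n-3=4n-5+\delta$.

  Otherwise, every triple in $\ker\varphi$ has its entries in $U$. It is
  then the image of $(t_1,t_2,t_3)$ under a constant $3\times3$ matrix
  $M$. For each $q\notin I$ the non-zero vector
  $(t_1(q),t_2(q),t_3(q))$ is an eigenvector of $M$. A $3\times3$ matrix
  with four eigenvectors, any three of them independent, is scalar.
  Hence $\dim\ker\varphi=1$. By \eqref{eq:koszul} we get
  $\dim U^2V\leq3n+3\delta-2$, and Lemma~\ref{lem:powers} gives
  $h(3)\leq4n+3\delta-4$.
\end{proof}

\subsection{The case of a conic}\label{sec:conic}

There are at least five projected points and no three are collinear. So
they lie on at most one conic, and such a conic is smooth. In particular
$\kappa\leq1$.

\begin{lemma}\label{lem:conic}
  If $\kappa=1$, then $h(3)\leq4n+2\delta-3$.
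\end{lemma}

\begin{proof}
  Choose the basis of $U$ so that the conic is $t_1t_3=t_2^2$. Since $K$
  is algebraically closed, there are functions $a,b$ on
  $\Gamma\setminus I$, with no common zero, such that
  $(t_1,t_2,t_3)=(a^2,ab,b^2)$ on $\Gamma\setminus I$. Let $E_0$ be the
  restriction of $V$ to $\Gamma\setminus I$, and put
  $E_{i+1}=aE_i+bE_i$. Then
  \[
    \dim E_0=n+1,\qquad \dim E_2=\dim UV,\qquad \dim E_4=\dim U^2V .
  \]
  For $i\geq1$, the map $E_i\oplus E_i\to E_{i+1}$, $(f,g)\mapsto af+bg$,
  is surjective. Its kernel contains the pairs $(be,-ae)$ with
  $e\in E_{i-1}$, and these form a space of dimension $\dim E_{i-1}$. So
  the sequence $\dim E_i$ is concave, and
  \[
    \dim U^2V\leq2\dim UV-(n+1)=3n+2\delta-1 .
  \]
  We conclude by Lemma~\ref{lem:powers}.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Since $4n-5+\delta<4(n-1+\delta)$, Proposition~\ref{prop:cubics} allows
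us to assume that
\begin{equation}\label{eq:h3}
  h(3)\leq4n+3\delta-4 .
\end{equation}
By Theorem~\ref{thm:top} we also have
\begin{equation}\label{eq:top}
  d\leq h(3)+\max(1,\delta+\kappa).
\end{equation}

\begin{enumerate}
\item Let $\delta\geq2$ and $\kappa=0$. Then \eqref{eq:h3} and
  \eqref{eq:top} give $d\leq4n+4\delta-4$.
\item Let $\delta\geq2$ and $\kappa=1$. Then Lemma~\ref{lem:conic} and
  \eqref{eq:top} give $d\leq4n+3\delta-2\leq4n+4\delta-4$.
\item Let $\delta=1$. Then $h(3)\leq4n-1$ and $d\leq h(3)+2$. If $d>4n$,
  both inequalities are equalities. Since $h(2)=3n-1$, this means
  $h(3)=h(2)+n$ and $d=h(3)+2$. Lemma~\ref{lem:vosper} gives
  $3n-1\leq2n+1$, which is false for $n\geq3$. So $d\leq4n$.
\item Let $\delta=0$. Then $h(3)\leq4n-4<h(2)+n$, so
  Lemma~\ref{lem:uniform}(b) gives $d=h(3)\leq4n-4$.
\end{enumerate}
In every case $d\leq4(n-1+\delta)$, and Theorem~\ref{thm:main} is
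proved. \qed

\section{Extremal sets of maximal rank}\label{sec:sharp}

We now check that the maximal rank condition is compatible with equality
in Conjecture~\ref{conj}. In this section $K$ has characteristic zero.

\begin{prop}\label{prop:sharp}
  Let $1\leq j\leq n-2$ and $0\leq\delta\leq n-j-1$. There is a set
  $\Gamma\subset\PP^n$ in uniform position and of type $(j,\delta)$ that
  contains a set of $n-j$ points of maximal rank and satisfies
  \[
    d=2^j(n-j+1+\delta),\qquad h(j+1)=d-\delta .
  \]
\end{prop}

\begin{proof}
  Put $D=n-j$ and $b=D-1-\delta$. Let $S\subset\PP^{D+1}$ be the
  rational normal scroll of type
  $(\lfloor D/2\rfloor,\lceil D/2\rceil)$, with hyperplane class $H$ and
  ruling $F$. The class $2H-bF$ is base point free, since
  $b\leq2\lfloor D/2\rfloor$, and its self-intersection $4(D-b)$ is
  positive. A general member $X_0$ is therefore a smooth irreducible
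  curve. Its degree is $2D-b=D+1+\delta$, and its genus is $\delta$ by
  adjunction. It spans $\PP^{D+1}$ because its degree exceeds that of
  $S$, and it is linearly normal by the Riemann--Roch theorem.

  Let $X\subset\Sigma\subset\PP^n$ be the cones over $X_0\subset S$, of
  dimensions $j$ and $j+1$, and define $\Gamma$ by \eqref{eq:example}.
  The numerical assertions follow from \eqref{eq:series}. It remains to
  find $I$.

  We first claim that the span $L$ of $D$ general points of $X$ meets
  $\Sigma$ in a finite set. These points project to $D$ general points
  of $X_0$. So $L$ avoids the vertex and projects isomorphically onto
  the span $L_0$ of the projections. With one more general point of
  $X_0$, the space $L_0$ spans a general hyperplane of $\PP^{D+1}$. This
  hyperplane cuts $S$ in an irreducible curve that spans it. Hence
  $L_0\cap S$ is finite, and so is $L\cap\Sigma$.

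  Next consider the tuples $(p_1,\dots,p_D,Q_1,\dots,Q_j)$, where the
  $p_i$ are linearly independent points of $X$ and the quadrics $Q_i$
  contain them. These tuples form a vector bundle over an open subset of
  $X^D$, hence an irreducible variety. It dominates the space of tuples
  $(Q_1,\dots,Q_j)$, since the general set \eqref{eq:example} spans
  $\PP^n$. So for general $Q_i$, the set $\Gamma$ contains a set $I$ of
  $D$ independent points whose span $L$ meets $\Sigma$ in a finite set.

  The coordinate ring of $\Sigma$ is Cohen--Macaulay, with Hilbert
  series $(1+(D-1)z)/(1-z)^{j+2}$. The $j+1$ linear forms that define
  $L$ are therefore a regular sequence on it, and the quotient has
  dimension $D$ in every positive degree. Thus this quotient is the
  coordinate ring of $I$. Two things follow. Every quadric that vanishes
  on $I$ agrees on $\Sigma$ with a sum $\sum_a t_al_a$, where
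  $t_a\in U$; in particular $V^2(-I)=UV$. Also, for $p\in I$, the space
  $U$ maps isomorphically onto the cotangent space of $\Sigma$ at $p$.

  The curve $X_0$ is cut out in $S$ by quadrics as a scheme, since $S$
  is projectively normal and $bF$ is base point free. Hence, near each
  $p\in I$, the reduced scheme $\Gamma$ is cut out in $\Sigma$ by
  quadrics. Writing such a quadric as $\sum_a t_al_a$ on $\Sigma$ gives
  a relation $\rho$, and the differential at $p$ of its restriction to
  $\Sigma$ is $\rho(p)$. These differentials span the cotangent space,
  so $\rho\mapsto\rho(p)$ is surjective. By Lemma~\ref{lem:equiv}, the
  set $I$ is of maximal rank.
\end{proof}

For $n\geq4$ the bound of Theorem~\ref{thm:main} is thus attained for
every $\delta$. Moreover, when $\delta\geq1$, the equality $h(j+2)=d$ of
Theorem~\ref{thm:top} cannot be improved to $h(j+1)=d$.

\section{The higher ranges}\label{sec:higher}

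For $j\geq3$ our argument does not reach the conjectured bound, because
we have no sharp estimate for $h(j+1)$. It does give a bound that is
linear in $n$, with a constant of about $4^j$ in place of $2^j$.

\begin{cor}
  Under the hypotheses of Theorem~\ref{thm:top},
  \[
    d<\left(\binom{2j}{j}+2\right)(n-j)+\binom{2j+1}{j}.
  \]
\end{cor}

\begin{proof}
  We have $U^jV=U^{j+1}+\sum_{p\in I}U^jx_p$ and
  $\dim U^i\leq\binom{i+j}{j}$. Now apply Lemma~\ref{lem:powers} with
  $i=j+1$, and the inequality $d<h(j+1)+n-j$ of Theorem~\ref{thm:top}.
\end{proof}

In the fourth range the conjectured bound follows when the Hilbert
function is symmetric.

\begin{cor}
  Let $\Gamma$ be in uniform position, arithmetically Gorenstein, and of
  type $(3,\delta)$ with $\delta\geq1$. If some set of $n-3$ points of
  $\Gamma$ is of maximal rank, then $d\leq8(n-2+\delta)$.
\end{cor}

\begin{proof}
  Put $h_i=h(i)-h(i-1)$, with $h(-1)=0$ and $h(0)=1$, and let $s$ be the
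  largest index with $h_s\neq0$. Theorem~\ref{thm:top} gives $s\leq5$,
  and the Gorenstein property gives $h_i=h_{s-i}$. Hence
  \[
    d=\sum_i h_i\leq2(h_0+h_1+h_2)=2h(2)=8n-10+2\delta .
  \]
  This is at most $8(n-2+\delta)$ because $\delta\geq1$.
\end{proof}

\end{document}
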